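# A spanning-forest bound for products of monomial complete intersections, and the regularity of Tor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chardin, Minh and Trung proved that the product and the intersection of two monomial complete intersections have regularity at most the sum of the two regularities. We prove stronger bounds for any number of complete intersections generated by products of linear forms. The sum of the regularities can be reduced by the least weight of a set of edges meeting every cycle of an explicit bipartite graph. The resulting bound for products is sharp, and it persists under monomial colons and integral closure. We also bound the regularity of all multiple Tor modules of these ideals, with no hypothesis on their dimension, and extend the Hoa–Trung bound to products of arbitrary monomial ideals.

## 1. Introduction

Let $S=k[x_1,\dots,x_n]$ be standard graded over an arbitrary field, with maximal homogeneous ideal $\mathfrak m$. All ideals are homogeneous, and $\operatorname{reg}0=-\infty$. Conca and Herzog [CH, Question 3.6] asked whether complete intersections satisfy
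$$\operatorname{reg}(I_1\cdots I_d)\le \operatorname{reg}I_1+\dots+\operatorname{reg}I_d. \tag{1}$$

### Previous results

* For ideals generated by linear forms, (1) is proved in [CH], and its analogue for intersections in [DS1].
* Chardin, Minh and Trung [CMT] proved (1) for two monomial complete intersections, and the analogue for intersections of any number of them. They showed that both fail for general complete intersections. They left open the monomial case of (1) for $d\ge3$, and the inequality $\operatorname{reg}(IJ:Q)\le\operatorname{reg}I+\operatorname{reg}J$ for monomial complete intersections $I,J$ and a monomial ideal $Q$ [CMT, Remark 3.2].
* Gao [G] proved (1) for three ideals generated by powers of variables.
* The analogue of (1) for intersections holds for all monomial ideals [KM, H]. Inequality (1) itself does not [St].
* Hoa and Trung [HT] proved $\operatorname{reg}I\le\rho(I):=\deg\operatorname{lcm}(I)-\operatorname{ht}I+1$ for monomial $I$, where $\operatorname{lcm}(I)$ is the least common multiple of the minimal generators. Ahmed and Namiq [AN] recently proved $\operatorname{reg}I^{(s)}\le s\rho(I)$ for squarefree $I$.
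* The inequality $\operatorname{reg}\operatorname{Tor}_q(M,N)\le\operatorname{reg}M+\operatorname{reg}N+q$ holds if $\dim\operatorname{Tor}_1(M,N)\le1$ [EHU]; see also [Ch].

Derksen and Sidman [DS2, Theorem 4.4] used an approximation method to bound the regularity of ideals built from linear ideals by sums, products and intersections. As Section 2 shows, their method quickly gives (1) for any number of monomial complete intersections. Although this case is described as open in [CMT] and [G], we regard it as implicit in [DS2]. We therefore take (1), for all $d$, as the bound to be improved.

### The forest bound

A nonzero form is *split* if it is a scalar times a product of linear forms. An ideal is *split* if it is generated by split forms. Monomial ideals in any coordinate system are split, and so is $S$.

For $j=1,\dots,d$, let $I_j=(f_e:e\in E_j)$. Here the $E_j$ are disjoint nonempty finite index sets, and $f_e$ is split of degree $a_e\ge1$. Call $f_e$ *pure* if it is a scalar times a power of one linear form.

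Define a bipartite graph $G$ with vertex classes $\{1,\dots,d\}$ and $X$. Each $e\in E_j$ is an edge from $j$ to a vertex $v(e)\in X$, chosen as follows.

* If $f_e$ is pure, say a scalar times $\ell^{a_e}$, then $v(e)$ is the line $k\ell$.
* Otherwise $v(e)$ is a new vertex, incident only to $e$.

There are no other vertices. Two parallel edges count as a cycle. Give $e$ the weight $a_e-1$, and put
$$W=\max_{\Phi\text{ a forest in }G}\ \sum_{e\in\Phi}(a_e-1),\qquad W_0=\sum_{v\in X}\ \max_{v(e)=v}(a_e-1).$$
Choosing one edge at each $v\in X$ gives a forest, so $W_0\le W$.

**Theorem A.** *Let $P=I_1\cdots I_d$ and $K=I_1\cap\dots\cap I_d$. For every split ideal $Q$, including $Q=S$,*
$$\operatorname{reg}(P:Q)\le d+W,\qquad \operatorname{reg}(K:Q)\le d+W_0 .$$
*The same bounds hold with $P$ and $K$ replaced by their integral closures.*

*If $I_j=(x_i^{a_i}:i\in A_j)$, for arbitrary nonempty sets $A_j\subseteq\{1,\dots,n\}$ and positive integers $a_1,\dots,a_n$, then $\operatorname{reg}P=d+W$.*

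Suppose that each family $(f_e)_{e\in E_j}$ is a regular sequence. Then $\operatorname{reg}I_j=1+\sum_{e\in E_j}(a_e-1)$, so
$$d+W=\operatorname{reg}I_1+\dots+\operatorname{reg}I_d-\delta ,$$
where $\delta$ is the least weight of a set of edges meeting every cycle of $G$. Thus Theorem A contains the main theorem of [CMT] and answers both questions mentioned above. Its product bound is strictly better than (1) exactly when $G$ has a cycle on which every $a_e\ge2$.

There is a gain already for $d=2$. Suppose that two monomial complete intersections have generators $x_i^{a_i}$ and $x_i^{b_i}$ respectively, for $1\le i\le s$, together with any other generators. With $c_i=\min(a_i,b_i)-1$, we get
$$\operatorname{reg}(I_1I_2)\le\operatorname{reg}I_1+\operatorname{reg}I_2-\Big(\sum_i c_i-\max_i c_i\Big).$$
For $d$ ideals generated by powers of variables with exponents at most $a$, Theorem A gives $\operatorname{reg}P\le d+(d+n-1)(a-1)$. The right side of (1) can be as large as $d+dn(a-1)$.

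### Other ideals, and Tor

In the next two theorems, each $I_j$ is a nonzero proper ideal with an integer $r_j$ attached in one of the following ways. The type and the coordinate system may depend on $j$.

1. $I_j$ is generated by a regular sequence of split forms, and $r_j=\operatorname{reg}I_j$.
2. $I_j$ is an arbitrary monomial ideal, and $r_j=\rho(I_j)$.
3. $I_j$ is a polymatroidal ideal, and $r_j=\operatorname{reg}I_j$.
4. $I_j$ is extended from an ideal of finite colength in $k[V]$ for a subspace $V\subseteq S_1$, and $r_j=\operatorname{reg}I_j$.

**Theorem B.** *Let $J$ be $I_1\cdots I_d$, or $I_1\cap\dots\cap I_d$, or the integral closure of one of these. Then $\operatorname{reg}(J:Q)\le r_1+\dots+r_d$ for every split ideal $Q$.*

In particular, $\operatorname{reg}(I_1\cdots I_d)\le\sum_j\rho(I_j)$ for arbitrary monomial ideals. A symbolic power of a monomial ideal has the form $I^s:Q$ with $Q$ monomial. Hence the bound $\operatorname{reg}I^{(s)}\le s\rho(I)$ of [AN] holds without the squarefree hypothesis.

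Write $\operatorname{Tor}_q(M_1,\dots,M_d)$ for the $q$-th homology of the tensor product of graded free resolutions of the $M_j$.

**Theorem C.** *For every $q\ge0$,*
$$\operatorname{reg}\operatorname{Tor}_q(S/I_1,\dots,S/I_d)\le\sum_{j=1}^d(r_j-1)+q .$$
*If $r_j=\operatorname{reg}I_j$ for all $j$, for instance if the $I_j$ are monomial complete intersections, then*
$$\max_q\big\{\operatorname{reg}\operatorname{Tor}_q(S/I_1,\dots,S/I_d)-q\big\}=\sum_{j=1}^d\operatorname{reg}(S/I_j).$$

For two ideals, $\operatorname{Tor}_0=S/(I+J)$ and $\operatorname{Tor}_1=(I\cap J)/IJ$. By the usual short exact sequences, the cases $d=2$, $q\le1$ of Theorem C already imply the main theorem of [CMT]. The counterexamples of [CMT] therefore show that Theorem C does not extend to all complete intersections.

Theorem B is a short application of the method of [DS2]. Theorems A and C are the main new results. They need, respectively, a packing argument (Section 3) and an approximation theorem for complexes (Section 4).

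## 2. Approximation length

The following definition is a way of organizing the method of [CH] and [DS2].

**Definition.** Put $\mathcal A_{-1}=\emptyset$. For $r\ge0$, an *$r$-certificate* for an ideal $I$ is a finite, possibly empty, list of pairs $(\ell_i,J_i)$ with $\ell_i\in S_1$ and $J_i\in\mathcal A_{r-1}$, such that

* $I$ is generated by forms in the subalgebra generated by the $\ell_i$, and
* $\ell_iJ_i\subseteq I\subseteq J_i$ for all $i$.

Let $\mathcal A_r$ be the set of ideals that have an $r$-certificate. Then $\mathcal A_0=\{0,S\}$, and $\mathcal A_{r-1}\subseteq\mathcal A_r$ by induction. Let $\lambda(I)$ be the least $r$ with $I\in\mathcal A_r$, or $\infty$ if there is none.

If $R\subseteq S$ is a subalgebra generated by linear forms, then $S$ is a polynomial ring over $R$. So extension of ideals from $R$ to $S$ commutes with products, intersections, colons and integral closure, and it preserves regularity.

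**Lemma 2.1.**

(a) *If $\varphi:S\to S'$ is a graded $k$-algebra map of standard graded polynomial rings, or an extension of the ground field, then $\lambda(\varphi(I)S')\le\lambda(I)$.*

(b) *Both $\lambda(IJ)$ and $\lambda(I\cap J)$ are at most $\lambda(I)+\lambda(J)$.*

(c) *We have $\lambda(\overline I)\le\lambda(I)$, and $\lambda(I:Q)\le\lambda(I)$ for split $Q$.*

*Proof.* In each case we assume that the upper bound is finite and induct on it.

(a) Apply $\varphi$ to a certificate.

(b) Take certificates $(\ell_i,I_i)$ for $I$ and $(\ell'_i,J_i)$ for $J$. The pairs $(\ell_i,I_iJ)$ and $(\ell_i',IJ_i)$ together form a certificate for $IJ$. The pairs $(\ell_i,I_i\cap J)$ and $(\ell'_i,I\cap J_i)$ form one for $I\cap J$.

(c) Take a certificate $(\ell_i,J_i)$ for $I$, and let $R$ be the subalgebra generated by the $\ell_i$. The ideal $\overline I$ is extended from $R$, and $\ell_i\overline{J_i}\subseteq\overline I\subseteq\overline{J_i}$. This proves the first inequality.

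Similarly $\ell_i(J_i:Q)\subseteq I:Q\subseteq J_i:Q$, so it remains to show that $I:Q$ is extended from $R$. Let $J$ be any ideal extended from $R$ and let $\ell$ be a linear form. If $\ell\in R$, then $J:\ell$ is extended from $R$. If $\ell\notin R$, then $\ell$ can be taken as one of the variables of $S$ over $R$, so $J:\ell=J$. Since $I:Q$ is a finite intersection of iterated colons of $I$ by linear forms, it is extended from $R$. ∎

A linear form $x$ is *almost regular* on a finitely generated graded module $M$ if $0:_Mx$ has finite length. If $k$ is infinite and $n\ge1$, then for any finite family of such modules some nonzero $x$ is almost regular on all of them. For almost regular $x$ one has [E, Proposition 20.20]
$$\operatorname{reg}(M/xM)\le\operatorname{reg}M,\qquad\operatorname{reg}(0:_Mx)\le\operatorname{reg}M. \tag{2}$$
Moreover, for all $p\ge0$ and all $t$, the sequence
$$H^p_{\mathfrak m}(M)_{t-1}\xrightarrow{\ x\ }H^p_{\mathfrak m}(M)_t\longrightarrow H^p_{\mathfrak m}(M/xM)_t \tag{3}$$
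is exact. Indeed, the surjection $M(-1)\to xM$ has kernel of finite length, so it is surjective on every $H^p_{\mathfrak m}$. Now use $0\to xM\to M\to M/xM\to0$.

The next proof is the argument of Conca–Herzog and Derksen–Sidman.

**Proposition 2.2.** *If $I\ne0$ and $\lambda(I)\le r$, then $\operatorname{reg}(S/I)\le r-1$. Hence $\operatorname{reg}I\le\lambda(I)$.*

*Proof.* By Lemma 2.1(a) we may assume that $k$ is infinite. We induct on $n+r$. We may assume $I\neq S$, so that $n,r\ge1$. Take an $r$-certificate $(\ell_i,J_i)$.

Suppose first that the $\ell_i$ generate a proper subalgebra $R$. Choose a graded retraction $\pi:S\to R$. Then $I=\pi(I)S$ and $\lambda(\pi(I))\le r$, so the induction hypothesis in $R$ gives the result.

Now suppose that the $\ell_i$ span $S_1$. Choose $x\ne0$ almost regular on $S/I$. The image of $I$ in $S/(x)$ has $\lambda\le r$. Hence $\operatorname{reg}S/(I,x)\le r-1$, by induction if this image is nonzero and trivially otherwise.

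Let $p+t\ge r$. Multiplication by $\ell_i$ factors as
$$(S/I)(-1)\longrightarrow(S/J_i)(-1)\longrightarrow S/I. \tag{4}$$
By induction $\operatorname{reg}(S/J_i)\le r-2$, so $H^p_{\mathfrak m}(S/J_i)_{t-1}=0$. Thus every $\ell_i$, and therefore $x$, annihilates $H^p_{\mathfrak m}(S/I)_{t-1}$. By (3), $H^p_{\mathfrak m}(S/I)_t$ embeds in $H^p_{\mathfrak m}(S/(I,x))_t=0$. ∎

**Lemma 2.3.** *Let $g_1,\dots,g_s$ be split forms of positive degree. Let $I_1,\dots,I_d$ be ideals with given generators, each generator dividing some $g_v$. Then*
$$\lambda(I_1\cap\dots\cap I_d)\le d+\sum_v(\deg g_v-1).$$

*Proof.* We induct on the right side, which we call $r$. We may discard any $I_j$ equal to $S$, and the case $d=0$ is trivial.

Let $\ell$ be a linear factor of one of the generators $f$, and choose $v$ with $f\mid g_v$. For every $j$, obtain $I'_j$ from $I_j$ by dividing by $\ell$ each generator that is divisible by $\ell$. Then $K=\bigcap I_j$ and $K_\ell=\bigcap I'_j$ satisfy $\ell K_\ell\subseteq K\subseteq K_\ell$.

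If $\deg g_v\ge2$, the $I_j'$ satisfy the hypothesis with $g_v$ replaced by $g_v/\ell$. If $\deg g_v=1$, then $f/\ell$ is a unit, so some $I'_j$ equals $S$ and can be discarded. In both cases $\lambda(K_\ell)\le r-1$. The pairs $(\ell,K_\ell)$ therefore form an $r$-certificate for $K$. ∎

Let $\mathfrak a$ be a nonzero monomial ideal. Given a sequence of variables $y_1,\dots,y_L$, with repetitions allowed, put $u_0=1$ and $u_s=y_1\cdots y_s$. Call the sequence *active* for $\mathfrak a$ if $\mathfrak a:u_{s-1}\ne\mathfrak a:u_s$ for $1\le s\le L$.

**Lemma 2.4.** *For every active sequence, $u_L$ divides $\operatorname{lcm}(\mathfrak a)$. If all active sequences have length at most $r$, then $\lambda(\mathfrak a)\le r$.*

*Proof.* For a monomial ideal $\mathfrak b$ and a variable $y$, we have $\mathfrak b:y\ne\mathfrak b$ exactly when $y$ divides a minimal generator of $\mathfrak b$. If the exponent of $y$ in $u$ is at least its exponent in $\operatorname{lcm}(\mathfrak a)$, then $y$ divides no minimal generator of $\mathfrak a:u$. This proves the first statement.

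For the second, induct on $r$. If $y$ divides a minimal generator of $\mathfrak a$, then prefixing $y$ to an active sequence for $\mathfrak a:y$ gives an active sequence for $\mathfrak a$. Hence $\lambda(\mathfrak a:y)\le r-1$. These pairs $(y,\mathfrak a:y)$ form an $r$-certificate. ∎

**Proposition 2.5.** *In each of the four cases listed before Theorem B, $\lambda(I_j)\le r_j$.*

*Proof.* We drop the index $j$.

*Case 1.* Apply Lemma 2.3 with $d=1$, taking the regular sequence as the $g_v$.

*Case 2.* Take an active sequence of length $L\ge1$, and put $m=\operatorname{lcm}(I)$. Then $u_{L-1}\notin I$ and $u_{L-1}\mid m$. Each minimal generator of $I$ divides $m$ but not $u_{L-1}$, so it shares a variable with $m/u_{L-1}$. Hence $\operatorname{ht}I\le\deg m-(L-1)$, that is, $L\le\rho(I)$. Apply Lemma 2.4.

*Case 3.* Let $u$ divide a minimal generator of $I$, and let $g$ be any minimal generator. The augmentation axiom for discrete polymatroids [HH] gives a minimal generator $g'$ with $u\mid g'\mid\operatorname{lcm}(u,g)$. So $I:u$ is generated by the monomials $g'/u$, where $g'$ runs over the minimal generators divisible by $u$. By induction on $s$, each $u_s$ in an active sequence divides a minimal generator. The length of the sequence is therefore at most the generating degree of $I$, which is at most $\operatorname{reg}I$. Apply Lemma 2.4.

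*Case 4.* Here $I\supseteq V^r$ for $r=\operatorname{reg}I$. Any ideal $I$ extended from $k[V]$ and containing $V^r$ has $\lambda(I)\le r$. This is clear for $r=0$. For $r>0$, use induction and the pairs $(\ell,I+V^{r-1}S)$, with $\ell$ running over a basis of $V$. ∎

**Proof of Theorem B.** Combine Proposition 2.5, Lemma 2.1(b),(c) and Proposition 2.2. ∎

## 3. The forest bound

### Two lemmas on packings

Let $G$ be any finite bipartite multigraph, with vertex classes $U$ (*jobs*) and $X$ (*machines*), and with a positive integer $a_e$ on each edge. Let $W(G)$ be the maximum weight of a forest for the weights $a_e-1$, and put
$$c(G)=|U|+W(G).$$
Write $N(A)$ for the set of neighbours of a set $A$ of vertices. The terminology comes from scheduling on unrelated machines [LST], and Lemma 3.1 uses an alternating-layer argument of the kind familiar from matching theory.

Let $b\in\mathbb N^X$ and $|b|=\sum_vb_v$. For a set $M$ of edges, let $\operatorname{load}_M(v)$ be the sum of the $a_e$ over the edges $e\in M$ at the machine $v$. Call $M$ a *$b$-packing* if it has at most one edge at each job and $\operatorname{load}_M(v)\le b_v$ for all $v\in X$.

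Call $A\subseteq X$ *$b$-closed* if there is a $b$-packing whose edges all end in $A$ and which covers every job in $N(A)$.

A closed set remains closed when $b$ increases. A union of two $b$-closed sets $A,A'$ is $b$-closed. To see this, take the packing for $A$ and add those edges of the packing for $A'$ whose jobs lie outside $N(A)$. The added edges end in $A'\setminus A$, so the load conditions hold. Thus there is a largest $b$-closed set.

**Lemma 3.1.** *If $X\neq\emptyset$ and no nonempty set is $b$-closed, then $|b|\le c(G)-1$.*

*Proof.* For a $b$-packing $M$, let $U_0$ be the set of jobs not covered by $M$. For $i\ge1$ put
$$X_i=N(U_{i-1})\setminus(X_1\cup\dots\cup X_{i-1}),\qquad U_i=\{\text{jobs joined by }M\text{ to }X_i\}.$$
These sets are pairwise disjoint. Choose $M$ so that $(|U_0|,|U_1|,\dots)$ is lexicographically minimal. Since $X$ is not closed, $U_0\ne\emptyset$. Hence $|M|\le|U|-1$.

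Let $A=X\setminus\bigcup_iX_i$. A job adjacent to $A$ lies in no $U_i$, so it is joined by $M$ to a machine in $A$. Thus $A$ is closed, and so $A=\emptyset$.

For each $i$ and each $v\in X_i$, choose an edge $e_v$ from $v$ to a job $j_v\in U_{i-1}$. Then $e_v\notin M$. We claim that
$$b_v\le\operatorname{load}_M(v)+a_{e_v}-1. \tag{5}$$
If not, remove from $M$ the edge at $j_v$, if there is one, and add $e_v$. The result is a $b$-packing. Its layers $U_0,\dots,U_{i-2}$ and $X_1,\dots,X_{i-1}$ are the same as those of $M$, while $U_{i-1}$ is replaced by $U_{i-1}\setminus\{j_v\}$. This contradicts the choice of $M$.

Let $\Phi=M\cup\{e_v:v\in X\}$, and order the layers as $U_0,X_1,U_1,X_2,\dots$. Each edge of $\Phi$ joins two consecutive layers. Each vertex has at most one edge of $\Phi$ going to an earlier layer. In a cycle, a vertex in the latest layer would have two such edges. So $\Phi$ is a forest. Summing (5) over $X$ gives
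$$|b|\le\sum_{e\in\Phi}(a_e-1)+|M|\le W(G)+|U|-1.\qquad∎$$

For a sequence $v_1,\dots,v_L$ in $X$, let $b^s\in\mathbb N^X$ count the occurrences of each machine among $v_1,\dots,v_s$. Call the sequence *admissible* if, for $1\le s\le L$, the machine $v_s$ lies in no $b^{s-1}$-closed set.

**Lemma 3.2.** *Every admissible sequence has length $L\le c(G)$.*

*Proof.* We induct on $|X|$, the case $X=\emptyset$ being trivial. If no nonempty set is $b^L$-closed, apply Lemma 3.1 to $b^L$.

Otherwise, let $t\ge0$ be least such that a nonempty $b^t$-closed set exists. Let $A$ be the largest $b^t$-closed set. Let $G'$ be the subgraph induced on $A\cup N(A)$, and $G''$ the subgraph induced on the remaining vertices. These subgraphs are vertex-disjoint, so
$$c(G')+c(G'')\le c(G).$$

*At most $c(G')$ terms of the sequence lie in $A$.* By admissibility, no $v_s$ with $s>t$ lies in $A$. This settles the case $t=0$. If $t>0$, then no nonempty subset of $A$ is $b^{t-1}$-closed. For subsets of $A$, being closed in $G$ and being closed in $G'$ are the same condition. Lemma 3.1 for $G'$ shows that at most $c(G')-1$ of $v_1,\dots,v_{t-1}$ lie in $A$. The term $v_t$ contributes at most one more.

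*The terms outside $A$ form an admissible sequence for $G''$.* Suppose instead that some $v_s$ lies in a set $B\subseteq X\setminus A$ which is closed in $G''$ for the restriction of $b^{s-1}$. The set $N_G(A\cup B)$ is the disjoint union of $N_G(A)$ and $N_{G''}(B)$. Combining the two packings shows that $A\cup B$ is $b^{\max(t,s-1)}$-closed in $G$. If $s-1\ge t$, this contradicts admissibility. If $s-1<t$, it contradicts the maximality of $A$.

By induction, at most $c(G'')$ terms lie outside $A$. Hence $L\le c(G)$. ∎

### From packings to ideals

We return to the ideals and the graph of Theorem A, so that $c(G)=d+W$.

**Proposition 3.3.** $\lambda(I_1\cdots I_d)\le d+W$.

*Proof.* We build a polynomial ring $T$ by attaching variables to the vertices of $X$.

* To a vertex $v=k\ell$ attach one variable $z_v$, and put $m_e=z_v^{a_e}$ for each edge $e$ at $v$.
* To the vertex of a non-pure generator $f_e$ attach $a_e$ new variables, and let $m_e$ be their product.

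Put $\mathfrak a_j=(m_e:e\in E_j)$ and $\mathfrak a=\mathfrak a_1\cdots\mathfrak a_d$. There is a graded map $\varphi:T\to S$ sending each $m_e$ to a nonzero scalar multiple of $f_e$. Then $\varphi(\mathfrak a)S=I_1\cdots I_d$. By Lemmas 2.1(a) and 2.4, it suffices to show that every active sequence $y_1,\dots,y_L$ for $\mathfrak a$ has length at most $c(G)$.

Let $v_s$ be the vertex to which $y_s$ is attached. By Lemma 3.2, it suffices to show that $v_1,\dots,v_L$ is admissible.

Suppose that $v_s$ lies in a $b^{s-1}$-closed set $A$, and let $M$ be a packing which shows that $A$ is closed. Put
$$u=y_1\cdots y_{s-1},\qquad g=\prod_{e\in M}m_e,\qquad\mathfrak b=\prod_{j\notin N(A)}\mathfrak a_j .$$
The monomial $g$ lies in $\prod_{j\in N(A)}\mathfrak a_j$ and involves only variables attached to $A$. The minimal generators of $\mathfrak b$ involve none of these variables.

We check that $g\mid u$. At a vertex $k\ell$, this is the load inequality. Consider an edge $e\in M$ with $f_e$ non-pure. Since $u\mid\operatorname{lcm}(\mathfrak a)$, each of the $a_e$ variables attached to $v(e)$ occurs at most once in $u$. The inequality $a_e\le b^{s-1}_{v(e)}$ forces all of them to occur. Hence $g\mid u$.

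Now let $w$ be a monomial with $wuy_s\in\mathfrak a$. As $\mathfrak a\subseteq\mathfrak b$, some minimal generator $g'$ of $\mathfrak b$ divides $wuy_s$. Since $y_s$ is attached to $A$, in fact $g'\mid wu$. The monomials $g$ and $g'$ are coprime, so $gg'\mid wu$. Thus $wu\in\mathfrak a$.

We have shown that $\mathfrak a:uy_s=\mathfrak a:u$, which is impossible for an active sequence. ∎

**Proof of Theorem A.** Proposition 3.3 gives $\lambda(P)\le d+W$. For $v\in X$, let $g_v$ be a generator $f_e$ of largest degree with $v(e)=v$. Lemma 2.3 gives $\lambda(K)\le d+W_0$. All the upper bounds now follow from Lemma 2.1(c) and Proposition 2.2.

It remains to prove equality when $I_j=(x_i^{a_i}:i\in A_j)$. Regularity is additive for products of ideals in disjoint sets of variables, and $d+W$ is additive over the components of $G$. So we may assume that $G$ is connected and that all $n$ variables occur. We construct a socle element from a spanning tree, as in the study of products of monomial primes in [HRV].

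The weights are nonnegative, so $G$ has a spanning tree $\Theta$ of weight $W$. Let $t_i\ge1$ be the degree in $\Theta$ of the vertex corresponding to $x_i$. Then $\sum_i t_i=d+n-1$. Put
$$u=\prod_ix_i^{a_it_i-1},\qquad\text{so that}\qquad\deg u=\sum_{e\in\Theta}a_e-n=d+W-1 .$$

The ideal $P$ is generated by monomials $\prod_i x_i^{a_ic_i}$ with $\sum_i c_i=d$. Such a monomial divides $u$ only if $c_i\le t_i-1$ for all $i$. This is impossible, since $\sum_i(t_i-1)=d-1$. Hence $u\notin P$.

Now fix $i$ and root $\Theta$ at $x_i$. From each $I_j$ choose the generator corresponding to the parent of $j$. The vertex $x_i$ has $t_i$ children, and every other $x_h$ has $t_h-1$ children. The product of the chosen generators therefore divides $x_iu$.

Thus $u$ is a nonzero socle element of $S/P$, and $\operatorname{reg}P\ge\deg u+1=d+W$. ∎

**Example 3.4.** The distinction between pure and non-pure generators is necessary. The product bound becomes false if equal non-pure generators are allowed to share a vertex.

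In $k[x,y,z,w]$, take three copies of $I=(x^3w,y^3z)$ and one copy of $J=(z^3,w^3)$. Sharing vertices would give the bound $4+4\cdot3+2\cdot2=20$ for $\operatorname{reg}(I^3J)$.

Exactly two generators of $I^3J$ divide $x^9y^9z^3w^3$, namely $x^9z^3w^3$ and $y^9z^3w^3$, and this monomial is their least common multiple. So $I^3J$ has a minimal first syzygy of degree $24$, and $\operatorname{reg}(I^3J)\ge23$.

## 4. Approximation of complexes and Tor

In this section, a *complex* is a bounded complex of finitely generated graded free $S$-modules. All maps and homotopies preserve the internal degree. For a complex $F$ put
$$h(F)=\max_q\{\operatorname{reg}H_q(F)-q\},\qquad g(F)=\max_q\{\operatorname{reg}F_q-q\}.$$
Here $\operatorname{reg}F_q$ is the largest degree of a basis element of $F_q$. In general $h(F)$ can be much larger than $g(F)$.

**Theorem 4.1.** *Let $F$ be a complex with $g(F)\le r$, and let $\ell_1,\dots,\ell_s$ span $S_1$. Suppose that, for each $i$, the multiplication map $\ell_i:F(-1)\to F$ is homotopic to a composite of chain maps*
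$$F(-1)\longrightarrow C^{(i)}\longrightarrow F,$$
*where $C^{(i)}$ is a complex with $h(C^{(i)})\le r$. Then $h(F)\le r$.*

*Proof.* We may assume that $k$ is infinite. We induct on $n$. For $n=0$, the vector space $H_q(F)$ is a subquotient of $F_q$, and the claim is clear.

Let $n\ge1$. Choose a nonzero linear form $x$ that is almost regular on all homology modules of $F$ and of the $C^{(i)}$.

*Step 1: reduction modulo $x$.* For each of these complexes $C$ there are exact sequences
$$0\to H_q(C)/xH_q(C)\to H_q(C/xC)\to(0:_{H_{q-1}(C)}x)(-1)\to0. \tag{6}$$
By (2), they give $h(C/xC)\le h(C)$. Hence $F/xF$ satisfies the hypotheses over $S/(x)$, and by induction
$$h(F/xF)\le r. \tag{7}$$

Write $M_q=H_q(F)$. We must show that
$$H^p_{\mathfrak m}(M_q)_t=0\quad\text{whenever }p+t-q>r. \tag{8}$$

*Step 2: (8) holds for $p\ne1$.* Assume $p+t-q>r$. The map
$$\ell_i:H^p_{\mathfrak m}(M_q)_{t-1}\to H^p_{\mathfrak m}(M_q)_t$$
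factors through $H^p_{\mathfrak m}(H_q(C^{(i)}))_t$, which is zero. Since the $\ell_i$ span $S_1$, multiplication by $x$ is zero as well. By (3), $H^p_{\mathfrak m}(M_q)_t$ embeds in $H^p_{\mathfrak m}(M_q/xM_q)_t$.

The last term of (6) has finite length, so its local cohomology $H^{p-1}_{\mathfrak m}$ vanishes for $p\neq1$. Therefore $H^p_{\mathfrak m}(M_q/xM_q)_t$ embeds in $H^p_{\mathfrak m}(H_q(F/xF))_t$. This is zero by (7).

*Step 3: (8) holds for $p=1$.* Tensor $F$ with the Čech complex on $x_1,\dots,x_n$. Let $\mathbb H^i$ be the cohomology of the total complex, with $F_q$ placed in cohomological degree $-q$.

A free module has local cohomology only in cohomological degree $n$. So $\mathbb H^{n-q}$ is a subquotient of $H^n_{\mathfrak m}(F_q)$. Since $g(F)\le r$, it follows that
$$\mathbb H^i_t=0\quad\text{whenever }i+t>r. \tag{9}$$
The other spectral sequence of the double complex is
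$$E_2^{p,-q}=H^p_{\mathfrak m}(M_q)\ \Longrightarrow\ \mathbb H^{p-q},\qquad d_m:E_m^{p,-q}\to E_m^{p+m,\,-q-m+1}.$$

Assume $1+t-q>r$, and consider the position $(1,-q)$ in internal degree $t$. For $m\ge2$, the incoming differential $d_m$ is zero because $1-m<0$. The outgoing differential lands in a subquotient of $H^{1+m}_{\mathfrak m}(M_{q+m-1})_t$. This space vanishes by Step 2, since
$$(1+m)+t-(q+m-1)=2+t-q>r.$$
Thus $H^1_{\mathfrak m}(M_q)_t=(E_\infty^{1,-q})_t$. This is a subquotient of $\mathbb H^{1-q}_t$, which is zero by (9). ∎

**Proof of Theorem C.** By Proposition 2.5, the inequality follows from the next claim.

*Claim. Let $I_1,\dots,I_d$ be nonzero ideals with $\lambda(I_j)\le r_j<\infty$. Let $F^{(j)}$ be the minimal free resolution of $S/I_j$, and let $F=F^{(1)}\otimes\dots\otimes F^{(d)}$. Then $h(F)\le r:=\sum_j(r_j-1)$.*

We induct on $n+\sum_j r_j$. If some $I_j=S$, then $F=0$ and there is nothing to prove. Otherwise Proposition 2.2 gives
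$$g(F)=\sum_j\operatorname{reg}(S/I_j)\le r .$$
Choose an $r_j$-certificate for each $I_j$.

Suppose that the linear forms in all these certificates generate a proper subalgebra $R$. Take a graded retraction $\pi:S\to R$. Then $I_j=\pi(I_j)S$ and $\lambda(\pi(I_j))\le r_j$. The claim holds over $R$ by induction. It passes to $S$, because extension from $R$ to $S$ is flat and preserves regularity.

Suppose now that the linear forms span $S_1$. Let $(\ell,J)$ be a pair in the certificate for $I_j$, and let $F'$ be the minimal free resolution of $S/J$. The factorization (4) lifts to chain maps
$$F^{(j)}(-1)\to F'(-1)\to F^{(j)},$$
whose composite is homotopic to multiplication by $\ell$. Tensoring with the other resolutions gives maps $F(-1)\to C\to F$ whose composite is again homotopic to multiplication by $\ell$. Here
$$C=\big(F^{(1)}\otimes\dots\otimes F'\otimes\dots\otimes F^{(d)}\big)(-1).$$
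Since $J\ne0$ and $\lambda(J)\le r_j-1$, induction gives $h(C)\le(r-1)+1=r$. Theorem 4.1 now proves the claim.

For the equality, note that the differential of $F\otimes k$ is zero. Consider the spectral sequence
$$\operatorname{Tor}_p(H_q(F),k)\Longrightarrow H_{p+q}(F\otimes k)=F_{p+q}\otimes k.$$
The left side vanishes in degrees above $h(F)+p+q$, so $g(F)\le h(F)$. If $r_j=\operatorname{reg}I_j$ for all $j$, then $g(F)=r$, and hence $h(F)=r=\sum_j\operatorname{reg}(S/I_j)$. ∎

Taking the $I_j$ to be principal gives a formula for Koszul homology.

**Corollary 4.2.** *For arbitrary split forms $f_1,\dots,f_d$ of positive degree,*
$$\max_q\{\operatorname{reg}H_q(f_1,\dots,f_d;S)-q\}=\sum_{j=1}^d(\deg f_j-1).$$
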